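# The dual of a multiplicity code: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camps Moreno, Fidalgo-Díaz, López, Martínez-Peñas, Ruano and San-José determined the dual of a multivariate multiplicity code on a Cartesian grid and gave a basis for it. Their proof uses Gröbner bases, a dimension formula, the dual of an auxiliary code, and shortening. We prove both results in about a page, using only one-variable interpolation and linear algebra. The proof works over every field and for every finite decreasing set of derivatives.

## 1. Introduction

A multiplicity code [2] records the low-order derivatives of all polynomials of degree less than $k$ at the points of a grid.

**Previous results.** For multiplicity one, the dual is known to be a code of the same kind up to scaling [3, Theorem 2.3]. In one variable the same holds up to a change of basis at each point. The paper [1] credits this to a withdrawn preprint of Ron-Zewi, Venkitesh and Wootters. Recent proofs appear in [4, Theorem A.5] and [5], and versions for curves appear in [6, 7].

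The general case is the main result of [1]. Theorem 5.19 there describes the dual, and Theorem 5.22 gives a parity-check matrix. To my knowledge, theirs is the only proof for several variables and higher multiplicity. It has five stages.

1. It imports a Gröbner basis theorem for grids with multiplicities from [8], and applies it to three different ideals.
2. It develops normal forms and derives a formula for the dimension of the code.
3. It finds the dual of an auxiliary code whose derivative orders fill a box, by orthogonality and a comparison of dimensions.
4. It passes to the multiplicity code by puncturing and shortening, using the anti-triangular shape of certain matrices.
5. It obtains the basis by multivariate division and a bijection between footprints of ideals.

**What is new.** We prove both theorems, with the same matrices and the same bases, without these five stages. We parametrize the *whole ambient space* by polynomials $g$, independently of $k$. For each nonzero $g$ we then exhibit one monomial whose codeword is not orthogonal to the word of $g$. This single test shows both that the parametrization is injective and that a polynomial of too large a degree cannot give a dual word. The dimension of the code is never needed, and it follows as a corollary.

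The proof invokes no result from the literature. It also covers all the general multiplicity codes of [8], whereas [1] states the dual for the simplex and the box.

**Credit for ingredients.** Pairing two polynomials through the top coefficient of their product is the orthogonality argument of [1, 3]. The formula for that coefficient used below is the coefficient formula of the Combinatorial Nullstellensatz [9, 10, 11], in the version with multiplicities of Kós, Mészáros and Rónyai [12, Section 2]. We include its short proof. Multiplying by a complementary monomial is a familiar device for Reed–Muller codes.

## 2. Statement

Let $\mathbb F$ be a field, let $r\ge1$, and let $S=S_1\times\dots\times S_m$, where $S_\nu\subseteq\mathbb F$ has finite size $s_\nu\ge1$. Vectors in $\mathbb N^m$ are compared coordinatewise, and $|i|=i_1+\dots+i_m$.

For $f\in\mathbb F[x_1,\dots,x_m]$, the Hasse derivative $f^{(i)}(a)$ is the coefficient of $(x-a)^i$ in the expansion of $f$ at $a$. We write $[x^e]f$ for the coefficient of $x^e$. For a set $X$ of polynomials, $X_{\le n}$ denotes its members of total degree at most $n$, with $\deg0=-\infty$. Put
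$$
Q=\{0,\dots,r-1\}^m,\qquad \rho=(r-1,\dots,r-1),\qquad d=(rs_1-1,\dots,rs_m-1),\qquad N=|d|.
$$

**The code.** Let $J\subseteq Q$ be nonempty and *decreasing*: if $j\in J$ and $0\le j'\le j$, then $j'\in J$. Define
$$
\operatorname{ev}(f)=\big(f^{(j)}(a)\big)_{a\in S,\,j\in J}\in\mathbb F^{S\times J},\qquad C_k=\{\operatorname{ev}(f):\deg f<k\}.
$$
The multiplicity code $\mathcal M(S,r,k)$ is the case $J=\{j:|j|<r\}$. Duals are taken with respect to the standard dot product.

Let $K=\{\rho-j:j\in J\}$. Then $|K|=|J|$, and every element of $Q$ lying above an element of $K$ belongs to $K$.

**The matrices.** A polynomial in one variable of degree at most $d_\nu=rs_\nu-1$ that vanishes to order $r$ at every point of $S_\nu$ is zero. So the $rs_\nu$ numbers $p^{(t)}(\alpha)$, for $\alpha\in S_\nu$ and $0\le t<r$, are coordinates on $\mathbb F[z]_{\le d_\nu}$. The corresponding basis is the Hermite basis $h_{\nu,\alpha,t}$:
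$$
p=\sum_{\alpha\in S_\nu}\sum_{t<r}p^{(t)}(\alpha)\,h_{\nu,\alpha,t}\qquad\text{whenever }\deg p\le d_\nu. \tag{1}
$$
Let $\lambda_\nu(\alpha,t)=[z^{d_\nu}]h_{\nu,\alpha,t}$. For $a\in S$, put $\lambda^a_i=\prod_\nu\lambda_\nu(a_\nu,i_\nu)$ if $i\in Q$, and $\lambda^a_i=0$ otherwise. Define
$$
N_a=\big(\lambda^a_{i+j}\big)_{i\in K,\,j\in J},\qquad
w(g)=\Big(\big(g^{(i)}(a)\big)_{i\in K}\,N_a\Big)_{a\in S}\in\mathbb F^{S\times J}.
$$

**The polynomials.** Define the vector spaces
$$
I=\{g: g^{(i)}(a)=0\text{ for all }a\in S,\ i\in Q\setminus K\},\qquad
V=\{g\in I:\deg_{x_\nu}g\le d_\nu\text{ for all }\nu\}.
$$
For $u\in\mathbb N^m$, write $us=(u_1s_1,\dots,u_ms_m)$ and $G^u=\prod_\nu\prod_{\alpha\in S_\nu}(x_\nu-\alpha)^{u_\nu}$. Let
$$
A=\{G^ux^b: u\text{ a minimal element of }K,\ b\in\mathbb N^m,\ us+b\le d\},\qquad A^k=A_{\le N-k}.
$$
The polynomial $G^ux^b$ equals $x^{us+b}$ plus terms of lower total degree. So $x^{us+b}$ is its leading monomial in every graded order.

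> **Theorem.** Let $k\ge1$.
>
> **(a)** $C_k^\perp=w(I_{\le N-k})=w(V_{\le N-k})$.
>
> **(b)** $C_k^\perp=w(\operatorname{span}A^k)$. Moreover, let $B^k\subseteq A^k$ contain exactly one polynomial for each leading monomial occurring in $A^k$. Then $|B^k|=\dim C_k^\perp$, and the words $w(g)$, $g\in B^k$, form a basis of $C_k^\perp$.

**Agreement with [1].** Take $J=\{j:|j|<r\}$. Then
$$
K=\{i\in Q:|i|\ge(m-1)(r-1)\},
$$
so $Q\setminus K$ is the set $\mathcal J_r^\perp$ of [1]. In a graded order on $Q$, the first $|J|$ elements form $J$ and the last $|J|$ elements form $K$. Hence $N_a$ is the matrix of [1, Definitions 5.13 and 5.18].

In the definition of $A^k$ in [1], the vector $u$ ranges over the minimal elements of $\mathbb N^m\setminus\mathcal J_r^\perp$. Those in $Q$ are the minimal elements of $K$. Those outside $Q$ contribute nothing, because $us+b\le d$ is then impossible.

Thus (a) is Theorem 5.19 of [1], and (b) is Theorem 5.22. Taking $J=Q$ instead gives the dual of the box code, their Theorem 5.15.

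## 3. Proof

**Lemma.** *If $g\in I$ and $\deg(fg)\le N$, then $\operatorname{ev}(f)\cdot w(g)=[x^d](fg)$.*

*Proof.* Put $L(p)=\sum_{a\in S}\sum_{i\in Q}\lambda^a_i\,p^{(i)}(a)$. We show that both sides equal $L(fg)$.

Multiplying the expansions of $f$ and $g$ at each point gives
$$
L(fg)=\sum_{a\in S}\ \sum_{i,j\in\mathbb N^m}\lambda^a_{i+j}\,g^{(i)}(a)\,f^{(j)}(a).
$$
A nonzero term has $i+j\le\rho$. Then $i\in K$ because $g\in I$, and $j\in J$ because $j\le\rho-i\in J$. So the sum is $\operatorname{ev}(f)\cdot w(g)$.

On a monomial, $L$ factors:
$$
L(x^e)=\prod_{\nu=1}^m\Big(\sum_{\alpha\in S_\nu}\sum_{t<r}\lambda_\nu(\alpha,t)\,(z^{e_\nu})^{(t)}(\alpha)\Big).
$$
Comparing coefficients of $z^{d_\nu}$ in (1) shows that the $\nu$th factor is $0$ if $e_\nu<d_\nu$, and is $1$ if $e_\nu=d_\nu$. If $|e|\le N$, then either $e=d$ or some $e_\nu<d_\nu$. Hence $L(p)=[x^d]p$ whenever $\deg p\le N$. ∎

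*Proof of the Theorem.*

**Step 1: orthogonality.** If $g\in I_{\le N-k}$ and $\deg f<k$, then $\deg(fg)<N$. The Lemma gives $\operatorname{ev}(f)\cdot w(g)=0$. So $w(I_{\le N-k})\subseteq C_k^\perp$.

**Step 2: the test monomial.** Let $0\ne g\in V$, and let $x^e$ be a monomial of $g$ of largest total degree. Since $e\le d$, we may take $f=x^{d-e}$, which has degree $N-\deg g$. The Lemma gives
$$
\operatorname{ev}(x^{d-e})\cdot w(g)=[x^e]g\ne0 .
$$
Therefore $w$ is injective on $V$. Also, if $w(g)\in C_k^\perp$, then $\deg f\ge k$, that is, $\deg g\le N-k$.

**Step 3: every word is $w(g)$ for some $g\in V$.** First, $A\subseteq V$. Indeed, $G^ux^b\in A$ satisfies the degree bounds because $us+b\le d$. It is divisible by $(x-a)^u$ for each $a\in S$, so its $i$th derivative at $a$ vanishes unless $i\ge u$. Every $i\in Q$ with $i\ge u$ lies in $K$.

Next, the set
$$
E=\{is+c: i\in K,\ 0\le c_\nu<s_\nu\text{ for all }\nu\}
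$$
has $|K||S|=|J||S|$ elements. Let $e=is+c\in E$, and choose a minimal element $u$ of $K$ with $u\le i$. Since $e\le d$, the polynomial $G^ux^{e-us}$ lies in $A$. Its leading monomial is $x^e$.

Add members of $A$ of degree greater than $N-k$ to $B^k$, to obtain a set $B$ with exactly one polynomial for each leading monomial occurring in $A$. Polynomials with distinct leading monomials are linearly independent, so
$$
|J||S|=|E|\le|B|\le\dim V\le|J||S|. \tag{2}
$$
The last inequality holds because $w$ is injective on $V$. Equality therefore holds throughout. So $B$ is a basis of $V$, and $w:V\to\mathbb F^{S\times J}$ is bijective.

**Conclusion.** Steps 3 and 2 give the first inclusion below, and Step 1 gives the last:
$$
C_k^\perp\subseteq w(V_{\le N-k})\subseteq w(I_{\le N-k})\subseteq C_k^\perp .
$$
This proves (a).

Since the leading monomials in $B$ are distinct, the degree of a linear combination of members of $B$ is the largest degree of a member that it uses. Hence $B^k=B_{\le N-k}$ is a basis of $V_{\le N-k}$. As $B^k\subseteq A^k\subseteq V_{\le N-k}$ and $w$ is injective on $V$, part (b) follows from (a). ∎

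## 4. Consequences

The proof of the Theorem is complete. We now show that the same argument also gives the dimension formula and the distance bound of [1].

**The matrices $N_a$ are invertible.** The block of $w(g)$ at $a$ lies in the row space of the square matrix $N_a$. Since $w$ is surjective, that row space is all of $\mathbb F^J$. For $J=Q$, this shows that $C_k^\perp$ is equivalent to $C_{N-k+1}$, as stated in [1, Theorem 5.15].

**Their entries have a closed form.** For $\alpha\in S_\nu$ and $0\le t<r$,
$$
\lambda_\nu(\alpha,t)=[y^{r-1-t}]\prod_{\beta\in S_\nu\setminus\{\alpha\}}(y+\alpha-\beta)^{-r}.
$$
To see this, put $H=\prod_{\beta\ne\alpha}(z-\beta)^r$, and let $q$ be the Taylor polynomial of $1/H$ at $\alpha$ through order $r-1-t$. The polynomial $(z-\alpha)^tqH$ has degree at most $d_\nu$, is divisible by $H$, and is congruent to $(z-\alpha)^t$ modulo $(z-\alpha)^r$. It therefore equals $h_{\nu,\alpha,t}$, and its coefficient of $z^{d_\nu}$ is the one displayed. These coefficients also appear in the one-variable formula of [5].

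**Corollary 1 (dimension).** *The dimension of $C_k$ is the number of pairs $(j,c)$ with $j\in J$, $0\le c_\nu<s_\nu$ for all $\nu$, and $|js+c|<k$.*

*Proof.* By equality in (2), the leading exponents of $B$ are exactly the elements of $E$. So $\dim C_k=|E|-|B^k|$ counts the $e\in E$ with $|d-e|<k$. For $e=is+c'$ we have $d-e=js+c$, where $j=\rho-i$ and $c_\nu=s_\nu-1-c'_\nu$. This is a bijection onto the stated pairs. ∎

This is the dimension formula of [1, Theorem 4.9], with the footprint written out.

**Corollary 2 (distance).** *Let $s_*=\min_\nu s_\nu$. The number of points of $S$ at which a nonzero word of $C_k^\perp$ has a nonzero block is at least*
$$
\frac{r^m}{|J|}\Big(1-\frac{N-k}{rs_*}\Big)|S| .
$$

*Proof.* We use the counting idea of the footprint bound (compare [8]). Write the word as $w(g)$ with $0\ne g\in V_{\le N-k}$, and let $T$ be the set of points where its block is nonzero. Fix a graded monomial order, and let $x^e$ be the leading monomial of $g$.

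Suppose that $|T||J|<\prod_\nu(rs_\nu-e_\nu)$. The right side counts the monomials $x^b$ with $b\le d-e$. So some nonzero combination $p$ of them satisfies $p^{(j)}(a)=0$ for all $a\in T$ and $j\in J$.

Let $x^b$ be the leading monomial of $p$, and put $f=x^{d-e-b}p$. Since $J$ is decreasing, $f$ satisfies the same vanishing conditions. Thus $\operatorname{ev}(f)\cdot w(g)=0$. But $fg$ has leading monomial $x^d$, which contradicts the Lemma. Hence
$$
|T||J|\ \ge\ r^m|S|\prod_\nu\Big(1-\frac{e_\nu}{rs_\nu}\Big)\ \ge\ r^m|S|\Big(1-\frac{|e|}{rs_*}\Big).
$$
Finally, $|e|\le N-k$. ∎

Proposition 5.23 of [1] is this bound for $J=\{j:|j|<r\}$ and equal side lengths, without the factor $r^m/|J|\ge1$.
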